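\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\e}{\varepsilon}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\TT}{{\mathcal T}}

\title{Books versus Triangles below the Mantel Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os and Rothschild asked how large a book must appear in a graph with $n$ vertices and $cn^2$ edges, each of which lies in a triangle. For $c<1/4$, the standard lower bound is deduced from the triangle removal lemma. We prove two implications in the opposite direction.

First, suppose that the edges are covered by a family of triangles that uses no edge more than $k$ times. Estimating the least possible number of triangles in such a graph is equivalent, up to one exponential, to estimating the constant in the triangle removal lemma. This holds for each fixed $c<1/4$. Second, if the Erd\H os--Rothschild function is at least $\exp((\log n)^{\alpha})$ for some $c<1/4$ and $\alpha>1/2$, then the triangle removal lemma holds with a single exponential in place of a tower. Both proofs amplify a graph of arbitrarily small density to one with $(1/4-o(1))n^2$ edges.
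\end{abstract}

\section{Introduction}

For a graph $G$, write $t(G)$ for its number of triangles and $b(G)$ for the size of its largest book, that is, the maximum number of triangles on one edge. Unless we say otherwise, $G$ has $n$ vertices. Logarithms are natural.

If $G$ has more than $n^2/4$ edges, then $b(G)>n/6$ by a theorem of Edwards and of Khad\v ziivanov and Nikiforov \cite{KN}. Mubayi \cite{M} discovered that in this range small books force many triangles: if $b(G)\le(1/4-\gamma)n$, then $t(G)=\Omega_\gamma(n^3)$. He used the triangle removal lemma, and suggested that the finer behavior of the problem might be tied to the parameters of the regularity lemma. Conlon, Fox and Sudakov \cite{CFS} later obtained sharp bounds in part of the range without these tools; see \cite{CMW,CFS3} for further progress. We show that just below $n^2/4$ edges the situation is very different. There, the problem of books versus triangles contains the whole quantitative difficulty of the removal lemma.

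Let $\delta(\e)$ be the infimum of $t(G)/n^3$ over all graphs $G$, of any order $n$, that cannot be made triangle-free by deleting at most $\e n^2$ edges. The triangle removal lemma of Ruzsa and Szemer\'edi \cite{RS} says that $\delta(\e)>0$. It is known that
\begin{equation}\label{trl}
(1/\e)^{\Omega(\log(1/\e))}\le 1/\delta(\e)\le {\rm tower}\big(O(\log(1/\e))\big).
\end{equation}
The lower bound comes from Behrend's construction \cite{B,RS} and the upper bound is due to Fox \cite{F}. Whether a tower of bounded height suffices is a central open problem (see \cite{CF}).

Below $n^2/4$ edges, some assumption is needed to guarantee any triangles. Erd\H os and Rothschild \cite{E} assumed that every edge lies in one. Let $h(n,c)$ be the minimum of $b(G)$ over such graphs with at least $cn^2$ edges. For fixed $c\in(0,1/4)$, Szemer\'edi observed that $h(n,c)\to\infty$, and (\ref{trl}) yields $h(n,c)\ge 2^{\Omega(\log^*n)}$. Fox and Loh \cite{FL} answered a question of Erd\H os by proving $h(n,c)\le n^{O(1/\log\log n)}$; see also Alon, Moitra and Sudakov \cite{AMS}.

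The lower bound rests on a statement of Mubayi's type. Say that $G$ is {\em $k$-covered} if it has a set $\TT$ of triangles such that each edge of $G$ lies in at least one and at most $k$ members of $\TT$. Let
$$f(k,c)=\inf\left\{\frac{t(G)}{n^3}: G \hbox{ is a $k$-covered graph of any order $n$ with at least $cn^2$ edges}\right\}.$$
The removal lemma shows that $f(k,c)>0$. A graph attaining $h=h(n,c)$ is $h$-covered and has at most $hn^2$ triangles, so $f(h,c)\le h/n$, and this forces $h$ to grow.

One might expect $f(k,c)$ to be much easier to bound than $\delta(\e)$. In the removal lemma the density tends to zero, while here we may fix $c=0.249$, and $G$ may contain a nearly complete bipartite graph on nearly all of its vertices. Our first result shows that the two problems differ by at most one exponential.

\begin{theorem}\label{1}
For every $c\in(0,1/4)$ there exists $C$ such that, for all sufficiently large $k$,
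$$\delta\left(\frac{c}{4k}\right)\le f(k,c)\le \delta\left(\frac{C\log\log k}{\log k}\right).$$
\end{theorem}

The first inequality is the easy and well-known direction. By the second, the removal lemma holds with a tower of bounded height if and only if $1/f(k,c)$ is at most a tower of bounded height in $k$ for one value of $c\in(0,1/4)$. Similarly, a quasi-polynomial bound on $1/f(k,c)$ would give $1/\delta(\e)\le\exp(\e^{-O(1)})$.

Our second result starts from the Erd\H os--Rothschild function itself.

\begin{theorem}\label{2}
Fix $c\in(0,1/4)$ and $\alpha\in(1/2,1)$. Suppose that $h(n,c)\ge\exp((\log n)^\alpha)$ for all sufficiently large $n$. Then, as $\e\to0$,
$$1/\delta(\e)\le\exp\left(\e^{-1/(2\alpha-1)+o(1)}\right).$$
\end{theorem}

So either the tower in (\ref{trl}) can be replaced by a single exponential, or for every $c<1/4$ the Behrend-type bound $h(n,c)\le\exp((\log n)^{1/2+o(1)})$ holds for infinitely many $n$. A graph with $\e n^2$ edges, each in exactly one triangle, shows that $\delta(\e/4)\le 1/n$. Hence the hypothesis of Theorem \ref{2} would also give the upper bound $n^2/(\log n)^{2\alpha-1-o(1)}$ in the $(6,3)$-problem.

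The closest earlier result that we know is due to Fox and Zhao \cite{FZ}, who adapted an argument of Fox and Lov\'asz \cite{FLo}. They showed that a subexponential bound for graphs with every edge in exactly one triangle implies a subexponential bound in the removal lemma. Their hypothesis concerns all densities, whereas ours concerns a single fixed density.

\section{Tools}

A {\em scheme} $S$ consists of nonempty finite sets $X,Y,Z$ and a set of edges, called {\em links}, between $Z$ and $X\cup Y$. We write $x\sim z$ if $xz$ is a link. A {\em pair} is an element of $X\times Y$, and $\mu$ is the uniform probability measure on pairs. Let $d(x,y)$ be the proportion of $z\in Z$ that are linked to both $x$ and $y$.

We use two operations on schemes. The scheme $S^w$ has parts $X^w,Y^w,Z^w$, and two vectors are linked if they are linked in every coordinate. The scheme $mS$ has parts $X^m,Y^m,[m]\times Z$, and $(j,z)$ is linked to a vector if $z$ is linked to its $j$th coordinate. Thus
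$$d_{S^w}(x,y)=\prod_{i=1}^w d(x_i,y_i)\qquad\hbox{and}\qquad d_{mS}(x,y)=\frac1m\sum_{j=1}^m d(x_j,y_j).$$
The composition $mS^w$ is modeled on the tribes function of Ben-Or and Linial \cite{BL}. Using such AND/OR compositions to magnify a small gap in probability is a classical idea (see, for example, \cite{V}). Throughout this section, $0<\gamma\le1/10$.

\begin{lemma}{\bf (Tribes Lemma)}\label{tribes}
Let $A,B$ be sets of pairs of a scheme $S$ with $\mu(A)>0$ and $\mu(B)\le\gamma^2\mu(A)/2$. Put $m=\lceil1/(\gamma\mu(A))\rceil$. Let $E$ be the set of pairs $(x,y)$ of $mS$ such that $(x_j,y_j)\in A$ for some $j$ and $(x_j,y_j)\in B$ for no $j$. Then $\mu(E)\ge1-2\gamma$.
\end{lemma}

\proof A random pair has no coordinate in $A$ with probability $(1-\mu(A))^m\le e^{-1/\gamma}\le\gamma$. Since $m\le2/(\gamma\mu(A))$, it has a coordinate in $B$ with probability at most $m\mu(B)\le\gamma$. \qed

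The next two lemmas convert schemes into graphs. An {\em assignment} on a set $E$ of pairs is a map $\zeta:E\to Z$ such that $\zeta(x,y)$ is linked to both $x$ and $y$. We say that $(x,y)$ {\em uses} these two links. The assignment has {\em load at most $H$} if every link at $X$ is used by at most $H|Y|/|Z|$ pairs and every link at $Y$ by at most $H|X|/|Z|$ pairs.

\begin{lemma}{\bf (Covering Lemma)}\label{cover}
Let $E$ be a set of pairs of a scheme with $\mu(E)\ge1-2\gamma$ and $d\le\tau$ on $E$. Suppose that $E$ has an assignment $\zeta$ of load at most $H$. Then for every integer $q\ge1/\gamma$ there is a $(1+Hq/\gamma)$-covered graph, of some order $n$, with at least $(1/4-2\gamma)n^2$ edges and at most $\tau n^3/(8q)$ triangles.
\end{lemma}

\proof Take the tripartite graph formed by $E$ and the links. Let $M$ be a common multiple of $|X|$, $|Y|$ and $q|Z|$. Blow up each part uniformly, so that the parts have sizes $M,M,M/q$. The resulting graph has order $n=2M+M/q$ and at most $\tau M^3/q\le\tau n^3/(8q)$ triangles.

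Each edge $xy$ between the two large parts comes from a pair in $E$. Let it choose, uniformly and independently, a copy $z$ of the vertex assigned to that pair. Given this choice, the expected number of other edges $xy'$ that choose the same $z$ is at most
$$\frac{HM}{|Z|}\cdot\frac{q|Z|}{M}=Hq,$$
and likewise for the edges $x'y$. Keep the triangle $xyz$ if both numbers are at most $Hq/\gamma$. By Markov's inequality this happens with probability at least $1-2\gamma$, so in some outcome we keep at least $(1-4\gamma)M^2$ triangles. They have distinct edges between the large parts, and their union is $(1+Hq/\gamma)$-covered. Finally, $(1-4\gamma)/(2+\gamma)^2\ge1/4-2\gamma$. \qed

To control all books, and not only those of a cover, we need $d$ to be roughly constant on $E$. We can then sample vertices, as in \cite{FL,FZ}.

\begin{lemma}{\bf (Sampling Lemma)}\label{sample}
Let $E$ be a set of pairs of a scheme with $\mu(E)\ge1-2\gamma$ and $0<p\le d\le Hp$ on $E$. Suppose that for every link $xz$, the proportion of $y\in Y$ with $y\sim z$ and $(x,y)\in E$ is at most $Hp$, and that the same holds with $X$ and $Y$ exchanged. Then
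$$h(n,1/4-2\gamma)\le1+2H/\gamma^3\qquad\hbox{for some }n\ge1/p.$$
\end{lemma}

\proof Let $M=\lceil1/(\gamma^2p)\rceil$, $M'=\lceil\gamma M\rceil$ and $b=2H/\gamma^3$. Then $M'\le2\gamma M\le M$ and $MHp\le\gamma b$. Choose $x_1,\ldots,x_M\in X$, $y_1,\ldots,y_M\in Y$ and $z_1,\ldots,z_{M'}\in Z$ uniformly and independently. Regard these as $n=2M+M'\ge 1/p$ distinct vertices, joined according to $E$ and the links.

Fix $i,j$, and condition on $x_i,y_j$ with $(x_i,y_j)\in E$. The probability that the edge $x_iy_j$ lies in no triangle is at most $(1-p)^{M'}\le e^{-1/\gamma}\le\gamma$. The probability that it lies in more than $b$ triangles is at most $M'Hp/b\le\gamma$. Now condition also on $z_1,\ldots,z_{M'}$, and let $z$ be the first of them that completes a triangle with $x_iy_j$, if there is one. The expected number of other triangles on $x_iz$ is at most $MHp$, so this number exceeds $b$ with probability at most $\gamma$. The same holds for $y_jz$.

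Call a triangle good if each of its edges lies in at most $b+1$ triangles. We have shown that $x_iy_j$ is an edge of a good triangle with probability at least $1-6\gamma$. Hence in some outcome the union of the good triangles has at least $(1-6\gamma)M^2$ edges. Each of them lies in between $1$ and $b+1$ triangles of this union, and $(1-6\gamma)/(2+2\gamma)^2\ge1/4-2\gamma$. \qed

\section{Proofs}

We derive Theorem \ref{1} from the following statement, which raises the density from any value to nearly $1/4$ without increasing the density of triangles.

\begin{theorem}\label{1'}
There is an absolute constant $C_0$ such that for all $\e,\gamma\in(0,1/10]$ and $k\ge1$,
$$f(k',1/4-2\gamma)\le f(k,\e)\qquad\hbox{whenever}\qquad k'\ge(k/\e)^{C_0\e^{-1}\log(1/\gamma)}.$$
\end{theorem}

\noindent{\bf Proof of (Theorem \ref{1'} $\rightarrow$ Theorem \ref{1}).}
Let $G$ be $k$-covered by $\TT$ and have at least $cn^2$ edges. Then $|\TT|\ge cn^2/3$, and deleting an edge destroys at most $k$ members of $\TT$. So more than $cn^2/(4k)$ deletions are needed to make $G$ triangle-free. This proves the first inequality.

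Next, suppose that $G$ cannot be made triangle-free by deleting at most $\e n^2$ edges. The union of a maximal family of edge-disjoint triangles is then a $1$-covered subgraph with more than $\e n^2$ edges. Therefore
\begin{equation}\label{pack}
f(1,\e)\le\delta(\e).
\end{equation}
Choose $\gamma\in(0,1/10]$ with $1/4-2\gamma\ge c$. Put $C=C_0\log(1/\gamma)$ and $\e=C\log\log k/\log k$. For large $k$ we have $\e\le 1/10$ and $\log(1/\e)\le\log\log k$, so $(1/\e)^{C/\e}\le k$. Theorem \ref{1'} and (\ref{pack}) now give
$$f(k,c)\le f(k,1/4-2\gamma)\le f(1,\e)\le\delta(\e).$$
\qed

Here is the idea behind Theorem \ref{1'}. Call a pair of vertices of $G$ heavy if it has many common neighbors. If $G$ has few triangles, then most of its edges are not heavy, yet each has a common neighbor. So pairs with a common neighbor are slightly more numerous than heavy pairs, and the Tribes Lemma magnifies this gap. The difficulty is that heavy pairs now take part in the cover, and we know nothing about the edges through which they reach their common neighbors. The Claim below deals with this.

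\medskip

\noindent{\bf Proof of Theorem \ref{1'}.}
Let $G$ be a graph with $N$ vertices, at least $\e N^2$ edges and $\beta N^3$ triangles that is $k$-covered by $\TT$. It suffices to show that $f(k',1/4-2\gamma)\le\beta$.

Let $S_0$ be the scheme in which $X,Y,Z$ are copies of $V(G)$ and the links are given by adjacency in $G$. Let $P$ be the set of pairs that are edges of $G$, so $|P|\ge2\e N^2$. Assign to each pair in $P$ the third vertex of some member of $\TT$ containing it. This assignment $\zeta_P$ uses each link at most $k$ times. Put $\tau=12\beta/\e$. Since $\sum_{(x,y)\in P}d_{S_0}(x,y)=6\beta N^2$,
\begin{equation}\label{few}
\hbox{at most $\e N^2/2$ pairs in $P$ have $d_{S_0}>\tau$.}
\end{equation}

\noindent{\bf Claim.} There are a scheme $S$, obtained from $S_0$ by deleting links, and a set $A_0$ of pairs with the following properties. The set $A_0$ has an assignment in $S$ of load at most $14k/\e^2$. Moreover, with $B_0=\{(x,y):d_S(x,y)>\tau\}$,
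$$\mu(A_0)\ge\e\qquad\hbox{and}\qquad\mu(A_0)\ge\mu(B_0)+\e/2.$$

\noindent{\bf Proof of Claim.} Let $s=\lceil2/\e\rceil$ and $K=\lceil4sk/\e\rceil$, so that $K+k\le14k/\e^2$. We define schemes $S_1,\ldots,S_s$ in turn, and write $F_i$ for the set of pairs with $d_{S_i}>\tau$. Given $S_i$, consider the assignments in $S_i$ that are defined on a subset of $F_i$ and use each link at most $K$ times. Let $\zeta_i$ be one with maximal domain. Form $S_{i+1}$ by deleting the links that $\zeta_i$ uses exactly $K$ times. At most $2N^2/K$ links are deleted in this step, and $F_{i+1}\subseteq F_i$.

Every pair in $F_{i+1}$ has a common neighbor in $S_{i+1}$, and the two links involved are used fewer than $K$ times by $\zeta_i$. By maximality, $\zeta_i$ is therefore defined on all of $F_{i+1}$. As the sets $F_i$ decrease, there is an $i<s$ with
$$\mu(F_i)-\mu(F_{i+1})\le1/s\le\e/2.$$
Let $S=S_i$, so that $B_0=F_i$.

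At most $2skN^2/K\le\e N^2/2$ pairs in $P$ use a deleted link under $\zeta_P$. By (\ref{few}), there is thus a set $P'\subseteq P\setminus F_0$ of at least $\e N^2$ pairs on which $\zeta_P$ is an assignment in $S$. Let $A_0$ be the disjoint union $F_{i+1}\cup P'$. It satisfies both inequalities. Using $\zeta_i$ on $F_{i+1}$ and $\zeta_P$ on $P'$ gives an assignment of load at most $K+k$. \qed

Let $w=\lceil(2/\e)\log(2/\gamma^2)\rceil$. In the scheme $S^w$, let $A$ be the set of pairs with all coordinates in $A_0$, and let $B$ be the set of pairs with all coordinates in $B_0$. Then
$$\mu(A)\ge\e^w\qquad\hbox{and}\qquad\frac{\mu(B)}{\mu(A)}\le\left(1-\frac\e2\right)^w\le\frac{\gamma^2}2.$$
Lemma \ref{tribes} gives an integer $m\le2/(\gamma\e^w)$ and a set $E$ of pairs of $mS^w$ with $\mu(E)\ge1-2\gamma$. A pair of $S^w$ outside $B$ has $d\le\tau$, since one factor in the product is at most $\tau$. It follows that $d\le\tau$ on $E$.

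Applying the assignment of the Claim in each coordinate gives an assignment $\zeta$ on $A$ of load at most $(14k/\e^2)^w$. To a pair $(x,y)\in E$ assign $(j,\zeta(x_j,y_j))$, where $j$ is the first index with $(x_j,y_j)\in A$. For fixed $x$ and $(j,z)$, the proportion of $y$ for which $(x,y)$ is assigned $(j,z)$ is at most $(14k/\e^2)^w/N^w$, and symmetrically for fixed $y$. The third part of $mS^w$ has size $mN^w$, so the load is at most
$$H=m(14k/\e^2)^w\le\frac2\gamma\,(14k/\e^3)^w.$$

Apply Lemma \ref{cover} with $q=\lceil2/(\e\gamma)\rceil$. We obtain a $(1+Hq/\gamma)$-covered graph with at least $(1/4-2\gamma)n^2$ edges and at most $\tau n^3/(8q)\le\beta n^3$ triangles. Since $k/\e\ge10$ and $1/\gamma\le e^w$, we have $1+Hq/\gamma\le(k/\e)^{O(w)}$ with an absolute implied constant. As $w=O(\e^{-1}\log(1/\gamma))$, the theorem follows. \qed

In this construction, different edges may lie in very different numbers of triangles, so Lemma \ref{sample} does not apply with a useful $H$. For Theorem \ref{2} we use much longer products, which confine $\log d$ to a short interval for almost all pairs.

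\medskip

\noindent{\bf Proof of Theorem \ref{2}.}
Fix $\gamma\in(0,1/10]$ with $1/4-2\gamma\ge c$. Implied constants may depend on $\gamma$ and $\alpha$, and $\e$ is sufficiently small. By (\ref{pack}) there is a $1$-covered graph $G$ with $N$ vertices, at least $\e N^2$ edges and at most $2\delta(\e)N^3$ triangles. Define $S_0$, $P$ and $\zeta_P$ as in the proof of Theorem \ref{1'}. Now $\zeta_P$ uses each link at most once, and (\ref{few}) holds with $\tau=24\delta(\e)/\e$.

Let $L=\log(1/\tau)$. Since $\log(1/\delta(\e))=L+\log(24/\e)$, our goal is to show that
\begin{equation}\label{goal}
L\le\e^{-1/(2\alpha-1)+o(1)}.
\end{equation}
As $2\alpha-1<1$, we may assume that $L\ge1/\e$. For a pair of a scheme, write $r=\log(1/d)\in[0,\infty]$.

\medskip
\noindent{\em Step 1: Deleting overloaded links.} For $1\le j\le N$ let
$$g(j)=\frac1{j\,(1+\log(N/j))^2}.$$
For each integer $i\ge0$, the sum of $1/j$ over those $j$ with $i\le\log(N/j)<i+1$ is at most $2$. Hence $\sum_jg(j)\le2\sum_{i\ge0}(1+i)^{-2}<4$.

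Define the weight of a link $xz$ to be $\sum_{y\sim z}g(Nd(x,y))$, and define the weight of a link $yz$ symmetrically. Starting from $S_0$, delete links of weight more than $K=8/\e$ one at a time, recomputing $d$ after each deletion, until there are none. Let $S$ be the final scheme.

When a link is deleted, every pair contributing to its weight loses exactly one common neighbor. So each pair contributes each value $g(j)$ to at most one deletion, and the weights of the deleted links sum to less than $4N^2$. Thus fewer than $\e N^2/2$ links are deleted, and each is used by at most one pair of $P$. Together with (\ref{few}), this shows that in $S$,
\begin{equation}\label{mass}
\mu(L\le r<\infty)\ge\e.
\end{equation}
Moreover, for every link $xz$ of $S$ and a uniformly random $y\in Y$,
\begin{equation}\label{load}
\EE_y\left[{\bf 1}_{y\sim z}\,\frac{e^{r(x,y)}}{(1+r(x,y))^2}\right]\le K,
\end{equation}
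and the same holds with $X$ and $Y$ exchanged. Terms with $y\not\sim z$ are read as zero, and $r$ is finite in all other terms.

\medskip
\noindent{\em Step 2: Finding a short interval.} By (\ref{mass}) and $\sum_{j\ge2}j^{-2}<1$, there is an $\ell=2^j\ge L$ such that
$$\mu(\ell/2<r\le\ell)\ge\eta,\qquad\hbox{where }\eta=\e/j^2.$$
Since $\ell\ge1/\e$, both $\log(1/\eta)$ and $\log K$ are $O(\log\ell)$. Put
$$a=\mu(r\le\ell)\ge\eta,\qquad w=\lceil\ell/\eta\rceil,\qquad\lambda=\frac{2\log(2/\eta)}{\ell},\qquad\theta_0=\frac{\ell}{4\lambda}.$$
Then $\theta_0=\Omega(\ell^2/\log\ell)$ and $\theta_0<w\ell$.

For a pair of $S^w$, let $R=\log(1/d_{S^w})=\sum_{i=1}^wr(x_i,y_i)$, and set $\Phi(\theta)=\mu(R\le\theta)$. Clearly $\Phi(w\ell)\ge a^w$. On the other hand, a random pair of $S$ satisfies
$$\EE\,e^{-\lambda r}\le\mu(r\le\ell/2)+e^{-\lambda\ell/2}\le a-\eta/2\le ae^{-\eta/2}.$$
By independence and Markov's inequality,
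\begin{equation}\label{tail}
\Phi(\theta_0)\le e^{\lambda\theta_0}a^we^{-w\eta/2}\le e^{-\ell/4}a^w\le e^{-\ell/4}\Phi(w\ell).
\end{equation}

Let $s=\lfloor\ell/(4\log(2/\gamma^2))\rfloor$, so that $s=\Omega(\ell)$ and $(\gamma^2/2)^s\ge e^{-\ell/4}$. Take equally spaced points $\theta_0<\theta_1<\cdots<\theta_s=w\ell$. By (\ref{tail}) there is an $i<s$ with $\Phi(\theta_i)\le\gamma^2\Phi(\theta_{i+1})/2$. Choose the largest such $i$, and write $\theta=\theta_i$ and $\theta'=\theta_{i+1}$. By the maximality of $i$,
$$\Phi(\theta')\ge(\gamma^2/2)^s\,\Phi(w\ell)\ge e^{-\ell/4}\eta^w.$$
We also have $\theta'-\theta\le w\ell/s=O(w)$.

\medskip
\noindent{\em Step 3: Building a graph with small books.} Apply Lemma \ref{tribes} to $S^w$ with $A=\{R\le\theta'\}$ and $B=\{R\le\theta\}$. We obtain an integer $m$ with $\log m=O(w\log\ell)$ and a set $E$ of pairs of $mS^w$ with $\mu(E)\ge1-2\gamma$. For a pair in $E$, all $m$ coordinates have $R>\theta$ and at least one has $R\le\theta'$. So on $E$,
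\begin{equation}\label{window}
p\le d\le e^{-\theta},\qquad\hbox{where }p=e^{-\theta'}/m.
\end{equation}

It remains to verify the condition on links in Lemma \ref{sample}. Consider a pair of $S^w$ with $\theta<R<\infty$, and write $r_i=r(x_i,y_i)$. By the AM--GM inequality and $\theta\le w\ell$,
$$\prod_{i=1}^w(1+r_i)^2\le\left(2+\frac Rw\right)^{2w}
=\left(2+\frac\theta w\right)^{2w}\left(1+\frac{R-\theta}{2w+\theta}\right)^{2w}\le(2+\ell)^{2w}e^{R-\theta}.$$
In other words,
$$\prod_{i=1}^w\frac{e^{r_i}}{(1+r_i)^2}\ge\frac{e^\theta}{(2+\ell)^{2w}}.$$
Let $xz$ be a link of $S^w$. Multiplying (\ref{load}) over the $w$ coordinates, we conclude that the proportion of $y\in Y^w$ with $y\sim z$ and $R(x,y)>\theta$ is at most
$$K^w(2+\ell)^{2w}e^{-\theta}=Hp,\qquad\hbox{where }H=m\,e^{\theta'-\theta}K^w(2+\ell)^{2w}.$$
Now take a link of $mS^w$, joining $x$ to $(u,z)$ with $u\in[m]$. If $y\sim(u,z)$ and $(x,y)\in E$, then $y_u\sim z$ and $R(x_u,y_u)>\theta$. So the proportion of such $y$ is at most $Hp$. The same argument applies with $X$ and $Y$ exchanged, and (\ref{window}) gives $p\le d\le Hp$ on $E$.

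Lemma \ref{sample} therefore provides an $n$ with
$$\log n\ge\log(1/p)\ge\theta_0=\Omega\left(\frac{\ell^2}{\log\ell}\right)$$
and
$$\log h(n,c)\le\log H+O(1)=O(w\log\ell)=O\left(\frac{\ell(\log\ell)^3}{\e}\right).$$
Since $\ell\ge1/\e$, this $n$ tends to infinity as $\e\to0$. The hypothesis of the theorem thus gives $\log h(n,c)\ge(\log n)^\alpha$, and so
$$\ell^{2\alpha-1}=O\left(\frac{(\log\ell)^4}{\e}\right).$$
As $L\le\ell$, this proves (\ref{goal}). \qed

\section{Concluding Remarks}

$\bullet$ Theorem \ref{1'} shows that the value of $c$ affects $f$ only through a polynomial change in $k$. For any $0<c<c'<1/4$ there is a $C$ such that
$$f(k^C,c')\le f(k,c)\le f(k,c')\qquad\hbox{for all }k\ge2.$$
\medskip

$\bullet$ Our theorems compare problems. They do not by themselves improve the bounds on $\delta(\e)$ or $h(n,c)$, and we do not know whether the exponential loss in Theorem \ref{1} is necessary.
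\medskip

$\bullet$ Theorem \ref{2} falls short of a full equivalence, since it says nothing about weaker lower bounds such as $h(n,c)\ge\log n$. The obstacle is that edges may lie in very different numbers of triangles. In our proof $\log(1/d)$ has order about $\ell^2$, but we can only confine it to an interval of length about $\ell$, and this is the source of the exponent $1/2$. It would be very interesting to know whether every lower bound on $h(n,c)$ by a fixed iterate of the logarithm implies a removal lemma with a tower of bounded height.

\end{document}
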